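\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eop}{\hfill\qedsymbol}

\title{\bf On Bidding with Securities: Unknown Information\\ and the Optimality of Net Profit Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DKS} show that call options are the best securities for a seller when signals are affiliated. \citet{AHW} show that this conclusion fails under weaker positive dependence. We remove all assumptions on the signals. For a common value resource, any number of buyers and any smooth concave utility, we find the largest revenue that a mechanism with nonnegative contingent payments can guarantee across all information structures and equilibria, and we construct the securities that deliver it. With risk neutral buyers the optimal security is a share of the profit that remains after the investment is recovered. It is unique up to forming portfolios, and the guarantee has a closed form in the expected gain and the expected loss of the project. We also find the best family of securities for the first price auction, with or without risk aversion. In that auction call options can guarantee nothing, whatever the reserve.
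\end{abstract}

\section{Introduction}

The seller of an oil tract or a firm can often observe what the resource earns after it is sold, and can ask to be paid with a security written on those earnings. Which security should she ask for? \citet{DKS} answer this for the first and second price auctions. With risk neutral buyers and affiliated signals, steeper securities raise more revenue, so call options are best. \citet{AHW} extend the second price ranking to risk averse buyers. They also show that the order of debt, equity and call options can be reversed when affiliation is weakened to first order stochastic dominance (FOSD). The advice to the seller therefore rests on a feature of the buyers' private information that she is poorly placed to verify.

Our objective is to find the best security when nothing is assumed about that information. The resource has a common value whose distribution the seller knows. Signals may be asymmetric, multidimensional and dependent in any way. A mechanism is judged by its \emph{guarantee}, the lowest expected revenue over all information structures and equilibria. The seller chooses the rules of the auction and the securities together, subject only to voluntary participation and to never paying a buyer.

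We obtain four results.
\begin{enumerate}[(i)]
\item For any number $N\ge2$ of risk averse buyers, we determine the optimal guarantee. We construct securities that deliver it, and a single information structure under which no mechanism earns more. We also find its limit as $N$ grows, with an error of order $N^{-1/2}$.

\item For risk neutral buyers the optimal security is a \emph{net profit share}: the winner recovers his investment first and then pays a fraction of what remains. Let $A$ and $D$ be the expected gain and the expected loss of the project, and let $G_N$ be the CDF of a sum of $N$ independent standard exponential variables. The optimal guarantee is
\[
A\,(1-G_N(\tau)),\qquad\text{where } G_{N+1}(\tau)=D/A .
\]

\item In the risk neutral case, a set of securities achieves this guarantee if and only if its portfolios can approximate the net profit share. No auction with payments in cash, debt and equity does so, except in a degenerate case.

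\item We find the ordered family of securities with the best guarantee in the first price auction, again allowing risk aversion. For risk neutral buyers it consists of net profit shares and guarantees $A+ND-(N+1)(AD^N)^{1/(N+1)}$. In an example, cash, debt and equity have positive guarantees while call options guarantee zero.
\end{enumerate}

The criterion and the bounding technique come from work on cash auctions by \citet{BBM16}, \citet{Du} and \citet{BD21}. The last of these is closest to this paper. We take from it the proportional allocation rule, the use of exponential signals that matter only through their sum, and the idea of equalizing revenue plus local incentives across bid profiles. Lemmas~\ref{lem:lower} and~\ref{lem:upper} below are continuous versions of the general bounds in \citet{BD24}. For the first price auction we use the uniform upward deviations of \citet{BBM17}. What is new here is the design of the security: the payment is an unknown function of the realized value, and we solve for it without assuming quasilinear utility.

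The revenue benefit of contingent payments goes back to \citet{Hansen} and \citet{Riley}. Profit share bidding for oil leases is studied by \citet{Reece}, and cash auctions followed by a fixed profit share by \citet{AHW13}. These papers compare given contracts under given assumptions on signals. \citet{Carroll} derives linear contracts from robustness to an agent's unknown actions, where we consider unknown information.

Section~\ref{sec:model} states the model. Section~\ref{sec:risk} solves the seller's problem for risk averse buyers. Section~\ref{sec:nps} treats the risk neutral case and proves uniqueness of the security. Section~\ref{sec:fp} concerns the first price auction, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Model, Notation, and Assumptions}\label{sec:model}

A risk neutral seller offers a resource to $N\ge2$ buyers. The winner invests $I>0$ and obtains a return $X\in[0,\overline x]$, which is the same whoever wins and is observed ex post. We work with the net profit $V\triangleq X-I$ and put $\overline v\triangleq\overline x-I$. We write $z^+=\max\{z,0\}$, $z^-=\max\{-z,0\}$ and $\E[Z;S]=\E[Z\ind_S]$.

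\begin{assumption}
Every buyer has the utility of money $u:\R\to\R$, which is concave and continuously differentiable, with $u'>0$ and $u(0)=0$. \emph{Risk neutrality} means $u(z)=z$.
\end{assumption}

\begin{assumption}
The expected gain $A\triangleq\E[u(V)^+]$ and the expected loss $D\triangleq\E[u(V)^-]$ satisfy $0<D<A$.
\end{assumption}

\noindent The excluded cases are trivial. If $D\ge A$, uninformed buyers pay nothing. If $D=0$, the seller can demand almost the whole profit.

\begin{definition}[Information structure]
An \emph{information structure} is a joint distribution of $V$ and signals $\mathbf Y=(Y_1,\dots,Y_N)$, taking values in standard Borel spaces, under which $V$ has its given distribution. Buyer $n$ observes $Y_n$. The structure is \emph{regular} if the law of $\mathbf Y$ is absolutely continuous with respect to the product of its marginals.
\end{definition}

\noindent Finite signals, and signals with a joint density, are regular.

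\begin{definition}[Mechanism]
A \emph{security} is a measurable function $\phi(v)\ge0$. An \emph{outcome} names at most one winner and assigns a security $\phi_n$ to each buyer. Buyer $n$ then gets $u(\ind_nV-\phi_n(V))$, where $\ind_n$ indicates that he wins, and the seller gets $\sum_n\phi_n(V)$. A \emph{mechanism} consists of standard Borel message spaces and a measurable map from message profiles to lotteries over outcomes. Each buyer has a message, called abstaining, with which he neither wins nor pays.
\end{definition}

This allows cash, debt, equity, options, entry fees and contingent payments by losers. The substantive restriction is $\phi\ge0$, as in \citet{DKS}. Without it the seller could reimburse the investment and take nearly all of the return \citep{Cremer}.

\begin{definition}[Guarantee]
The \emph{guarantee} of a mechanism is the infimum of expected revenue over all information structures and all Bayes-Nash equilibria, possibly mixed. A mechanism is \emph{well posed} if it has an equilibrium under every regular information structure.
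\end{definition}

Well-posedness prevents a mechanism from obtaining a high guarantee by having no equilibria. We verify it with the following theorem of \citet{Balder}. A Bayesian game with finitely many players has a mixed equilibrium if the type distribution is regular, the action sets are compact metric spaces, and payoffs are measurable, continuous in actions and bounded in absolute value by an integrable function of the types.

Finally, let $\gamma_N(t)\triangleq t^{N-1}/(N-1)!$ and $G_N(t)\triangleq\int_0^t\gamma_N(s)e^{-s}ds$. We use the identity $\int_{\R_+^N}f(y_1+\dots+y_N)\,d\mathbf y=\int_0^\infty f\gamma_N\,dt$.

\section{Risk Aversion}\label{sec:risk}

This section gives a lower bound on the guarantee of one auction and an upper bound on the revenue of all mechanisms, and then shows that they agree.

Fix $\tau>0$. Each buyer submits a number $b_n\ge0$, with zero meaning abstention. Let $t=\sum_nb_n$. Buyer $n$ wins with probability $q_n(\mathbf b)\triangleq b_n/\max\{t,\tau\}$. With $\partial_n$ denoting the right derivative in $b_n$, define
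\[
Q(t)\triangleq\sum_nq_n=\min\{t/\tau,1\},\qquad
\mu(t)\triangleq\sum_n\partial_nq_n=\begin{cases}N/\tau,&t<\tau,\\ (N-1)/t,&t\ge\tau.\end{cases}
\]
The winner keeps $c(t,V)$ and pays the security $V-c(t,V)$. Losers pay nothing. The next lemma, proved in Appendix~\ref{app:ode}, defines $c$ in the profitable states.

\begin{lemma}\label{lem:ode}
For each $\tau>0$ and $v\in(0,\overline v]$ there is exactly one pair, consisting of a number $\lambda(v)$ and a continuous function $c(\cdot,v):[0,\infty)\to[0,v]$, such that $w(t)=u(c(t,v))$ satisfies
\begin{equation}\label{eq:ode}
Q(t)\,(v-c(t,v))+\mu(t)w(t)+Q(t)w'(t)=\lambda(v),\qquad t\notin\{0,\tau\}.
\end{equation}
Moreover $\lambda(v)=Nw(0)/\tau\le v$. The function $c$ is nonincreasing in $t$, nondecreasing in $v$, and continuous in $(t,v,\tau)$.
\end{lemma}

For $v\le0$ set $c(t,v)\triangleq v$ and $\lambda(v)\triangleq Nu(v)/\tau$. Thus nothing is paid when the project makes a loss. Let $\mathcal M(\tau,T)$ be this auction with bids restricted to $[0,T]$, where $\tau\le T<\infty$. Its payoffs are bounded and continuous in the bids, so it is well posed.

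\begin{lemma}\label{lem:lower}
The guarantee of $\mathcal M(\tau,T)$ is at least $\E[\lambda(V)]-(N-1)A/T$.
\end{lemma}

\begin{proof}
Buyer $n$'s payoff is $a_n(\mathbf b,v)=q_n(\mathbf b)u(c(t,v))$. By \eqref{eq:ode}, $Qw'$ is bounded uniformly in $(t,v)$. Since $q_n\le Q$ and $0\le\partial_nq_n\le1/\tau$, the function $a_n$ is uniformly Lipschitz in $b_n$. For all $\mathbf b$ and $v$,
\begin{equation}\label{eq:pointwise}
Q(t)(v-c(t,v))+\sum_n\partial_na_n(\mathbf b,v)\ge\lambda(v).
\end{equation}
For $v>0$ this holds with equality by \eqref{eq:ode}, using right limits at $t=\tau$ and $\lambda(v)=Nw(0)/\tau$ at $t=0$. For $v\le0$ the left side is $\mu(t)u(v)\ge Nu(v)/\tau$.

In equilibrium, buyer $n$ does not gain by replacing each bid $b_n$ with $\min\{b_n+\epsilon,T\}$. Dividing by $\epsilon$ and using dominated convergence gives $\E[\partial_na_n;\,b_n<T]\le0$. Taking expectations in \eqref{eq:pointwise}, revenue is therefore at least
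\[
\E[\lambda(V)]-\sum_n\E[\partial_na_n;\,b_n=T].
\]
Because $c$ is nonincreasing in $t$, we have $\partial_na_n\le u(V)^+\partial_nq_n$. If some bid equals $T$, then $\sum_n\partial_nq_n\le(N-1)/T$. The subtracted sum is thus at most $(N-1)A/T$.
\end{proof}

For the upper bound, suppose that given $V=v$ the signals have density $f_v(y_1+\dots+y_N)$ on $\R_+^N$. We call this a \emph{sum structure} if each $f_v$ is continuous, is continuously differentiable outside a finite set not depending on $v$, and satisfies $0\le-f_v'(t)\le Ke^{-t/K}$ for a common constant $K$. For an outcome $o$, let
\[
H(t,o)\triangleq\sum_n\E\big[\phi_n(V)f_V(t)-u(\ind_nV-\phi_n(V))f_V'(t)\big],
\]
where the expectation is over the prior of $V$.

\begin{lemma}\label{lem:upper}
Fix a sum structure and a mechanism. Suppose $H(t,o)\le\overline H(t)$, whenever the left side is defined, for every outcome $o$ the mechanism can select. Then revenue in every equilibrium is at most $\int_0^\infty\overline H\gamma_N\,dt$.
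\end{lemma}

\begin{proof}
Let $a_n(\mathbf y,v)\le u(\overline v)$ be buyer $n$'s expected utility in state $v$ when the buyers follow their equilibrium strategies at $\mathbf y$, and let $t=\sum_ny_n$. His equilibrium payoff $\E\int a_n(\mathbf y,V)f_V(t)\,d\mathbf y$ is nonnegative. Since $u(z)\le u'(0)z$, his expected payment is finite.

Suppose he abstains when $y_n<\epsilon$ and otherwise acts as if his signal were $y_n-\epsilon$. This yields $\E\int a_n(\mathbf y,V)f_V(t+\epsilon)\,d\mathbf y$. Hence
\[
\E\int a_n(\mathbf y,V)\,\frac{f_V(t)-f_V(t+\epsilon)}{\epsilon}\,d\mathbf y\ge0 .
\]
The integrand is at most $u(\overline v)Ke^{-t/K}$, so Fatou's lemma gives $-\E\int a_nf_V'\,d\mathbf y\ge0$. In particular this integral converges absolutely. Add these $N$ nonnegative terms to revenue. Given $\mathbf y$, the lottery over outcomes does not depend on $V$. The total is therefore the integral over $\mathbf y$ of an average of $H(t,o)$ over outcomes, which is at most $\int\overline H\gamma_N$.
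\end{proof}

We now build a sum structure from the securities of Lemma~\ref{lem:ode}. For $v>0$ let
\begin{equation}\label{eq:f}
f_v(t)\triangleq C_v\exp\Big(-\int_0^t\frac{ds}{u'(c(s,v))}\Big),\qquad
j_v(t)\triangleq\Big(v-c(t,v)+\frac{u(c(t,v))}{u'(c(t,v))}\Big)f_v(t),
\end{equation}
where $C_v$ makes $\int f_v\gamma_N=1$. Put $J(t)\triangleq\E[j_V(t);V>0]$. For $v\le0$ let
\begin{equation}\label{eq:h}
f_v(t)=h(t)\triangleq\frac1D\int_{\min\{t,\tau\}}^{\tau}J(s)\,ds .
\end{equation}
Integration by parts shows that $\int h\gamma_N=1$ exactly when
\begin{equation}\label{eq:tau}
\int_0^\tau J\gamma_{N+1}\,dt=D .
\end{equation}
Our main result follows. Its proof is in Appendix~\ref{app:main}.

\begin{proposition}\label{prop:main}
Equation \eqref{eq:tau} has a solution $\tau>0$. Fix one and let $R^*\triangleq\int_\tau^\infty J\gamma_N\,dt$.
\begin{enumerate}[(i)]
\item For every $T\ge\tau$, the auction $\mathcal M(\tau,T)$ has a guarantee of at least $R^*-(N-1)A/T$.
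\item Under the regular information structure \eqref{eq:f}--\eqref{eq:h}, no equilibrium of any mechanism yields more than $R^*$.
\end{enumerate}
Consequently $R^*$ is the supremum of the guarantees of all well posed mechanisms.
\end{proposition}

Part (ii) holds even if the seller knows the information structure and picks the equilibrium. The cap $T$ in part (i) serves only to ensure that equilibria exist.

The optimal securities lie between $0$ and $V^+$, so buyers need no cash beyond the investment, and the winner's profit is nondecreasing in $V$. \citet{DKS} also require the payment itself to be nondecreasing. Our securities satisfy this under risk neutrality. We do not claim it for general $u$; if it is imposed, $R^*$ remains an upper bound.

The next proposition, proved in Appendix~\ref{app:many}, shows what competition can achieve.

\begin{proposition}\label{prop:many}
Let $R_\infty\triangleq\max_{\nu>0}\E[\min\{V^+,\nu u(V)\}]$ and let $\nu^*$ be a maximizer. Then
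\[
R_\infty-\frac{\nu^*A}{\sqrt{2\pi N}}\le R^*\le R_\infty .
\]
If $V$ has no atoms, then $R_\infty=\E[V;\,0<V<\widehat v]$, where $\widehat v>0$ solves $\E[u(V);V>\widehat v]=D$.
\end{proposition}

To interpret the limit, imagine a public announcement of whether $V\in(0,\widehat v)$. If it is, there is no risk of loss and the seller can take the whole profit. If it is not, the losses exactly cancel the largest gains in the buyers' utility, and she gets nothing. With many buyers, private information can do little more harm than this announcement.

\section{Net Profit Shares}\label{sec:nps}

In this section the buyers are risk neutral, so $A=\E[V^+]$ and $D=\E[V^-]$. A \emph{net profit share} is a security $\alpha V^+=\alpha(X-I)^+$ with $\alpha\in[0,1]$.

\begin{corollary}\label{cor:rn}
Under risk neutrality, $\tau$ solves $G_{N+1}(\tau)=D/A$, and
\[
R^*=A(1-G_N(\tau))=\E[V]-Ae^{-\tau}\tau^N/N!\,.
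\]
The winner pays the net profit share $\alpha(t)V^+$, where $\alpha$ is nondecreasing and, for $t>0$,
\[
1-\alpha(t)=\frac{\int_0^t(\overline Q-Q)\,dG_N}{Q(t)G_N'(t)},\qquad \overline Q\triangleq\int_0^\infty Q\,dG_N .
\]
\end{corollary}

\begin{proof}
Here $f_v(t)=e^{-t}$ for $v>0$ and $J(t)=Ae^{-t}$, which gives $\tau$ and $R^*$. Equation \eqref{eq:ode} reads $(QG_N'c)'=(\lambda-Qv)G_N'$. Since $c$ is bounded, integrating over $[0,\infty)$ gives $\lambda=\overline Qv$. Integrating over $[0,t]$ then gives $c=(1-\alpha(t))v$. The remaining properties of $\alpha$ follow from Lemma~\ref{lem:ode}.
\end{proof}

The only feature of the distribution of $V$ that the seller needs in order to run this auction is the ratio $D/A$.

The worst information structure is also simple. The signal density is $e^{-t}$ when $V>0$ and $(A/D)(e^{-t}-e^{-\tau})^+$ otherwise. Signals are informative only about the sign of $V$, and the posterior probability of a profit is nondecreasing in each of them. A seller who is assured that signals are symmetric and that $V$ is positively dependent on $\mathbf Y$ in the FOSD sense can therefore guarantee no more than $R^*$.

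We next show that no other security can take the place of the net profit share. Since lotteries let the seller combine securities, the natural object is a convex cone. The proof is in Appendix~\ref{app:cone}.

\begin{proposition}\label{prop:cone}
Assume risk neutrality. Let $\mathcal C$ be a convex cone of integrable securities that contains zero. The supremum of the guarantees of well posed mechanisms with all payments in $\mathcal C$ equals $R^*$ if and only if $\inf_{\phi\in\mathcal C}\E|\phi(V)-V^+|=0$.
\end{proposition}

\begin{corollary}
Assume risk neutrality and $\mathbb P[0<X<I]>0$. The guarantees of well posed mechanisms with payments in cash, debt, equity and their sums are bounded away from $R^*$.
\end{corollary}

\begin{proof}
For each such security, the payment divided by $X$ is nonincreasing in $X$. Hence
\[
\E[\phi;X>I]\;\E[X;X<I]\le\E[\phi;X<I]\;\E[X;X>I].
\]
This inequality is preserved under $L^1$ limits, and $V^+$ violates it.
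\end{proof}

The intuition has two parts. A payment in a loss state makes winning by mistake more costly, which discourages poorly informed buyers from competing. A payment that is not proportional to profit leaves some profitable states lightly charged, and an adverse information structure can concentrate sales in those states. Under a net profit share, all payoffs in state $v$ equal $|v|$ times a quantity that depends on $v$ only through its sign, so there are no such states to exploit.

\section{The First Price Auction}\label{sec:fp}

We return to general $u$ and now hold the format fixed. An \emph{ordered family} $\Phi$ is a jointly measurable collection of securities $\phi(\cdot,b)$, $b\in[0,\overline b]$, such that $\phi(v,b)$ is continuous and nondecreasing in $b$ and $\phi(v,\overline b)\ge v$. Buyers bid or abstain. The highest bidder wins and pays his own security, and ties are broken uniformly. The security $\phi(\cdot,0)$ is the \emph{reserve}. We consider all equilibria, monotone or not. As in \citet{BBM17}, the guarantee is taken over the information structures under which an equilibrium exists. Our proof exhibits one for every family.

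The optimal family has a parameter $L>0$. For $v>0$ and $r\ge1$ define $d(r,v)\in(0,v)$ and $\overline r(v)>1$ by
\begin{equation}\label{eq:d}
v-d(1,v)=L\,u(d(1,v)),\qquad u(d(r,v))=\frac{u(d(1,v))}{r^{N-1}},\qquad\int_1^{\overline r(v)}\frac{dr}{u'(d(r,v))}=L .
\end{equation}
For $b\in[0,1]$ let $\phi^*(v,b)\triangleq v-d(r,v)$, where $r\in[1,\overline r(v)]$ is the unique solution of
\begin{equation}\label{eq:index}
L(1-b)=\frac1r\int_r^{\overline r(v)}\frac{ds}{u'(d(s,v))}.
\end{equation}
On $[1,2]$ let $\phi^*(v,\cdot)$ rise linearly to $v$. For $v\le0$ let $\phi^*(v,b)\triangleq0$. Call this family $\Phi^*$. Finally, put $\beta(v)\triangleq u(d(1,v))\,\overline r(v)^{-N}$ and choose $L$ so that
\begin{equation}\label{eq:L}
\E[\beta(V);V>0]=D .
\end{equation}
This is possible because the left side is continuous in $L$, tends to $A$ as $L\to0$, and is at most $\overline v/L$. The following is proved in Appendix~\ref{app:fp}.

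\begin{proposition}\label{prop:fp}
The first price auction with the family $\Phi^*$ has guarantee
\[
R^{fp}\triangleq\E[\phi^*(V,1)]-NLD .
\]
No ordered family has a higher guarantee. Any ordered family with the same guarantee has $\phi(V,0)=\phi^*(V,0)$ almost surely on $\{V>0\}$.
\end{proposition}

Under risk neutrality, \eqref{eq:d} and \eqref{eq:L} give $\overline r=1+L=(A/D)^{1/(N+1)}$ and $d(r,v)=vr^{1-N}/(1+L)$. Substitution yields the next corollary.

\begin{corollary}
Under risk neutrality, it is optimal in the first price auction to have buyers bid net profit shares, with minimum share $1-(D/A)^{1/(N+1)}$. The guarantee is
\[
R^{fp}=A+ND-(N+1)(AD^N)^{1/(N+1)}.
\]
\end{corollary}

As $N\to\infty$ this tends to $\E[V]-D\ln(A/D)$, whereas $R^*$ tends to $\E[V]$. Fixing the format thus has a lasting cost, although it does not change the best security. The last example shows how badly the steepness ranking can fail.

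\begin{example}
Let there be two risk neutral buyers, let $X$ be uniform on $[0,1]$, and let $I=0.45$. Then $\E[V]=0.05$, $R^*\approx0.0214$ and $R^{fp}\approx0.0065$.

Suppose bids are call options $(X-k)^+$ with strikes $k\in[0,K]$, for any reserve $K\le1$. If $K\le I$, it is an equilibrium for both buyers to abstain. If $K>I$, then on the event $\{I<X\le K\}$ tell one buyer, chosen at random, that the event has occurred, and give no other information. Let an informed buyer bid the strike $K$ and an uninformed buyer abstain. The informed buyer wins and pays nothing, which is his best possible result. The ex ante gain from bidding when uninformed is at most
\[
\E[\min\{X,K\}-I]-\tfrac12\E[V;I<X\le K]
=\tfrac12-I-\frac{(1-K)^2}{2}-\frac{(K-I)^2}{4}\le\tfrac12-I-\frac{(1-I)^2}{6}<0 .
\]
This is an equilibrium, so call options guarantee zero for every reserve.

Now use cash, debt or equity, with a reserve of mean $m\in(0,0.05)$. In any equilibrium let $s$ be the probability of a sale. A buyer earns at most $0.55s$. By always bidding the reserve he would earn at least $0.05-m-0.55s$. Hence $s\ge(0.05-m)/1.1$. The reserve is almost surely positive, so each of these families has a positive guarantee.
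\end{example}

\section{Conclusions}\label{sec:conc}

Steepness identifies the best security only under strong positive dependence. For common values, we have shown that there is still a best security when no dependence assumption is made and the seller maximizes guaranteed revenue. With risk neutral buyers it is the net profit share, both among all mechanisms and in the first price auction. This agrees with the structure of production sharing contracts in the oil industry, where costs are recovered before the remainder is divided. With risk averse buyers the optimal securities still charge nothing in loss states, and they are given by \eqref{eq:ode} and \eqref{eq:d}. The problem remains open when values differ across buyers, and when buyers are risk averse and payments must be monotone.

\appendix

\section{Proof of Lemma \ref{lem:ode}}\label{app:ode}

Let $\chi$ be the inverse of $u$ on $[0,u(\overline v)]$, extended to $\R$ linearly with its end slopes. It is convex and continuously differentiable, and
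\[
\kappa_0\triangleq1/u'(0)\le\chi'\le\kappa_1\triangleq1/u'(\overline v).
\]
Let $P(t)\triangleq t^{N-1}Q(t)$, so that $P'=t^{N-1}\mu$. Equation \eqref{eq:ode} becomes $(Pw)'=t^{N-1}\lambda-P\,(v-\chi(w))$. For continuous $w$ this is equivalent to
\begin{equation}\label{eq:volterra}
w(t)=\frac{\lambda\max\{t,\tau\}}N-\int_0^t\frac{P(s)}{P(t)}\big(v-\chi(w(s))\big)ds .
\end{equation}
The kernel lies in $[0,1]$ and $\chi$ is Lipschitz. By Picard iteration and Gronwall's inequality, \eqref{eq:volterra} has a unique continuous solution for each $\lambda\in\R$, and $w(t)$ is continuous in $\lambda$. Also $w(0)=\lambda\tau/N$.

We use one identity repeatedly. Suppose $z$ is continuous and $(Pz)'=t^{N-1}g+Pkz$, where $k$ is continuous with values in $[\kappa_0,\kappa_1]$. With $\rho(t)=\exp(-\int_0^tk)$,
\begin{equation}\label{eq:factor}
P(t)z(t)\rho(t)=\int_0^ts^{N-1}g(s)\rho(s)\,ds .
\end{equation}
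If $z$ is bounded, both sides tend to zero as $t\to\infty$. For any constant $\omega$, the identity applies to $z=w-\omega$. In that case $k(t)$ is the secant slope of $\chi$ between $\omega$ and $w(t)$, and $g$ is
\[
g_\omega(t)\triangleq\lambda-\mu(t)\omega-Q(t)(v-\chi(\omega)).
\]

\emph{Existence.} Let $S_-$ be the set of $\lambda$ for which $w$ is negative somewhere, and $S_+$ the set for which $w$ exceeds $u(v)$ somewhere. Both are open, and both are nonempty because $w(0)=\lambda\tau/N$. The function $g_0=\lambda-Qv$ is nonincreasing, so by \eqref{eq:factor}, once $w$ is negative it stays negative. The function $g_{u(v)}=\lambda-\mu u(v)$ is nondecreasing, so once $w$ exceeds $u(v)$ it stays above $u(v)$. Hence $S_-$ and $S_+$ are disjoint. Since $\R$ is connected, some $\lambda$ lies in neither. For this $\lambda$ we have $0\le w\le u(v)$, and we set $c=\chi(w)$. Letting $t\to\infty$ in \eqref{eq:factor} with $\omega=0$ shows that $\lambda$ is a weighted average of $Qv$, so $\lambda\le v$.

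\emph{Monotonicity in $t$.} Suppose $w(t_1)<\omega<w(t_2)$ with $0<t_1<t_2$. The right side of \eqref{eq:factor} is negative at $t_1$, positive at $t_2$, and zero at $0$ and $\infty$. So $g_\omega$ takes a negative, a positive and a negative value, in that order. But $\omega\in[0,u(v)]$, so $g_\omega$ is nonincreasing on $[0,\tau)$ and nondecreasing on $[\tau,\infty)$. This is a contradiction.

\emph{Uniqueness and monotonicity in $v$.} Let $(\lambda_i,w_i)$ be bounded solutions for $v_1\le v_2$. The identity applies to $z=w_2-w_1$ with the nonincreasing function $g=\lambda_2-\lambda_1-Q\,(v_2-v_1)$. The integral in \eqref{eq:factor} vanishes at $0$ and $\infty$, so it is nonnegative throughout, and $w_2\ge w_1$. If $v_1=v_2$, then $g$ is constant, hence zero, and the two solutions coincide.

\emph{Continuity.} Let $(v_i,\tau_i)\to(v,\tau)$. The solutions $w_i$ are monotone and uniformly bounded, and the $\lambda_i$ are bounded. By Helly's theorem, every subsequence has a further subsequence along which $\lambda_i$ converges and $w_i$ converges pointwise. The limit satisfies \eqref{eq:volterra} by dominated convergence, so it is the unique bounded solution for $(v,\tau)$. Pointwise convergence of monotone functions to a continuous limit is locally uniform, which gives joint continuity. \eop

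\section{Proof of Proposition \ref{prop:main}}\label{app:main}

For $v>0$ the rate $-f_v'/f_v=1/u'(c)$ lies in $[\kappa_0,\kappa_1]$. Hence $C_v\le\kappa_1^N$, and uniformly in $v$ and $\tau$,
\begin{equation}\label{eq:tails}
f_v(t)\le\kappa_1^Ne^{-\kappa_0t},\qquad-f_v'(t)\le\kappa_1^{N+1}e^{-\kappa_0t}.
\end{equation}
Concavity gives $u(v-\phi)\le u(c)+u'(c)(v-\phi-c)$. Therefore, for every real $\phi$,
\begin{equation}\label{eq:tangent}
\phi f_v(t)-u(v-\phi)f_v'(t)\le j_v(t),
\end{equation}
with equality at $\phi=v-c(t,v)$.

\medskip\noindent\textbf{Existence of $\tau$.} Let $M(\tau)$ be the left side of \eqref{eq:tau}, recalling that $J$ depends on $\tau$. By Lemma~\ref{lem:ode}, \eqref{eq:tails} and dominated convergence, $M$ is continuous. Since $J$ is uniformly bounded, $M(\tau)\to0$ as $\tau\to0$. Taking $\phi=0$ in \eqref{eq:tangent},
\[
M(\tau)\ge\E\Big[u(V)\int_0^\tau(-f_V')\gamma_{N+1}\,dt;\;V>0\Big].
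\]
We have $\int_0^\infty(-f_v')\gamma_{N+1}=\int_0^\infty f_v\gamma_N=1$, and the tails are uniformly small by \eqref{eq:tails}. The right side therefore tends to $A>D$ as $\tau\to\infty$. So \eqref{eq:tau} has a solution, and \eqref{eq:f}--\eqref{eq:h} is then a sum structure.

\medskip\noindent\textbf{Proof of part (i).} Multiply \eqref{eq:ode} by $f_v\gamma_N$ and integrate. Since $(\mu w+Qw')\gamma_N=(Q\gamma_Nw)'$, integration by parts gives
\begin{equation}\label{eq:lambda}
\lambda(v)=\int_0^\infty Q\,\big[(v-c)f_v-wf_v'\big]\gamma_N\,dt=\int_0^\infty Qj_v\gamma_N\,dt,\qquad v>0 .
\end{equation}
On $[0,\tau]$ we have $Q\gamma_N=(N/\tau)\gamma_{N+1}$. By \eqref{eq:tau}, $\E[\lambda(V);V>0]=ND/\tau+R^*$. By definition, $\E[\lambda(V);V\le0]=-ND/\tau$. Thus $\E[\lambda(V)]=R^*$, and Lemma~\ref{lem:lower} applies.

\medskip\noindent\textbf{Proof of part (ii).} We first show that
\begin{equation}\label{eq:hdecay}
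h(t)+u'(0)h'(t)\le0,\qquad t\ne\tau .
\end{equation}
For $0\le c_1<c_2$,
\[
\frac{u(c_2)}{u'(c_2)}-\frac{u(c_1)}{u'(c_1)}\ge\frac{u(c_2)-u(c_1)}{u'(c_2)}\ge c_2-c_1 .
\]
So the positive factor $j_v/f_v$ is nondecreasing in $c$, and hence nonincreasing in $t$. It follows that $J(s)\le J(t)e^{-\kappa_0(s-t)}$ for $s\ge t$. For $t<\tau$ this gives $h(t)\le u'(0)J(t)/D=-u'(0)h'(t)$. For $t>\tau$ both terms of \eqref{eq:hdecay} vanish.

Now we bound the term that a buyer paying $\phi\ge0$ in state $v$ contributes to $H(t,o)$.
\begin{itemize}
\item If $v>0$ and he wins, it is at most $j_v(t)$ by \eqref{eq:tangent}.
\item If $v>0$ and he loses, it is $f_v\,(\phi+u(-\phi)/u'(c))\le f_v\,\phi\,(1-u'(0)/u'(c))\le0$.
\item If $v\le0$, let $z=\ind_nv\le0$. Then $u(z-\phi)\le u(z)-u'(0)\phi$. By \eqref{eq:hdecay} the term is at most $-u(z)h'(t)$.
\end{itemize}
Hence $H(t,o)\le0$ if nobody wins, and $H(t,o)\le J(t)+Dh'(t)=J(t)\ind_{\{t>\tau\}}$ otherwise. Lemma~\ref{lem:upper} bounds revenue by $\int_\tau^\infty J\gamma_N=R^*$.

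A well posed mechanism has an equilibrium under this structure, so its guarantee is at most $R^*$. Letting $T\to\infty$ in part (i) gives the last claim. \eop

\section{Proof of Proposition \ref{prop:many}}\label{app:many}

The function of $\nu$ in the definition of $R_\infty$ is continuous, equals $\nu(A-D)$ for $\nu\le\kappa_0$, and tends to $-\infty$ as $\nu\to\infty$. So $\nu^*$ exists.

Take any $\tau>0$ and put $\nu=N/\tau$. Lemma~\ref{lem:ode} gives $\lambda(v)\le\min\{v^+,\nu u(v)\}$ for $v>0$, and equality holds for $v\le0$. Applying this at the solution of \eqref{eq:tau} gives $R^*\le R_\infty$.

For the other bound let $v>0$. Equations \eqref{eq:tangent} and \eqref{eq:lambda} hold for every $\tau$. Use \eqref{eq:tangent} with $\phi=0$ on $[0,\tau]$ and with $\phi=v$ on $(\tau,\infty)$. Then
\[
\lambda(v)\ge\nu u(v)\int_0^\tau(-f_v')\gamma_{N+1}+v\int_\tau^\infty f_v\gamma_N
\ge\min\{v,\nu u(v)\}-\nu u(v)f_v(\tau)\gamma_{N+1}(\tau),
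\]
where the second step integrates by parts. Since $c$ is nonincreasing in $t$, $\log f_v$ is convex. So $f_v(t)\ge f_v(\tau)e^{-k(t-\tau)}$ for all $t$, where $k=1/u'(c(\tau,v))$. Integrating against $\gamma_N$ gives $f_v(\tau)\le k^Ne^{-k\tau}$. By Stirling's inequality,
\[
f_v(\tau)\gamma_{N+1}(\tau)\le e^{-k\tau}(k\tau)^N/N!\le e^{-N}N^N/N!\le(2\pi N)^{-1/2}.
\]
Lemma~\ref{lem:lower} and Proposition~\ref{prop:main} imply $R^*\ge\E[\lambda(V)]$ for every $\tau$. The choice $\tau=N/\nu^*$ proves the lower bound.

For the last claim, $\min\{V^+,\nu u(V)\}$ is at most $V$ on $\{0<V<\widehat v\}$ and at most $\nu u(V)$ elsewhere. The second part has expectation zero. Both bounds are equalities at $\nu=\widehat v/u(\widehat v)$, because $u(v)/v$ is nonincreasing. \eop

\section{Proof of Proposition \ref{prop:cone}}\label{app:cone}

\textbf{Sufficiency.} Take $\psi\in\mathcal C$ and modify $\mathcal M(\tau,T)$ so that the winner pays $\alpha(t)\psi(V)$. This mechanism is well posed. The functions $q_n\alpha(t)$ have bounded right derivatives. Hence the payment and each $\partial_na_n$ in the proof of Lemma~\ref{lem:lower} change by at most a constant times $|\psi(v)-v^+|$. The guarantee is at least
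\[
R^*-(N-1)A/T-C\,\E|\psi(V)-V^+|,
\]
with $C$ independent of $T$ and $\psi$. This can be made arbitrarily close to $R^*$.

\medskip\noindent\textbf{Necessity.} Suppose $V^+$ is outside the $L^1$ closure of $\mathcal C$. By the Hahn-Banach theorem there are a measurable function $\theta$ with $|\theta|\le1$ and a number $\delta>0$ such that
\[
\E[\theta(V)\phi(V)]\ge0\ \text{ for all }\phi\in\mathcal C,\qquad\E[\theta(V)V^+]=-\delta A .
\]
We perturb the information structure in the direction $\theta$. With $\tau$ as in Corollary~\ref{cor:rn}, let $\zeta(t)=(\tau/2-t)^+-\zeta_0$, where $\zeta_0>0$ makes $\int\zeta\,dG_N=0$. For small $\eta>0$ define
\[
f_v(t)=e^{-t}(1+\eta\theta(v)\zeta(t))\quad(v>0),\qquad
\overline f(t)=\frac{\E[Vf_V(t);V>0]}{A}=e^{-t}(1-\eta\delta\zeta(t)).
\]
These functions are positive and decreasing, and they integrate to one against $\gamma_N$. Let $\sigma$ solve $\int_0^\sigma(-\overline f')\gamma_{N+1}=D/A$. For $v\le0$ let $f_v(t)=(A/D)(\overline f(t)-\overline f(\sigma))^+$. This is a sum structure.

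As $\eta\to0$ we have $\sigma\to\tau$ and $\overline f(\sigma)\to e^{-\tau}$. For $v\le0$ and $t<\sigma$,
\[
f_v+f_v'=(A/D)\big(\eta\delta e^{-t}\ind_{\{t<\tau/2\}}-\overline f(\sigma)\big).
\]
Fix $\eta$ so small that $\sigma>\tau/2$ and this expression is at most $-\eta$. Then for every $v$,
\[
f_v(t)+f_v'(t)\le-\eta\theta(v)e^{-t}\ind_{\{t<\tau/2\}},
\]
with equality when $v>0$. It follows that $\E[\phi(V)(f_V+f_V')]\le0$ for every $\phi\in\mathcal C$. Also $-\E[Vf_V'(t)]=-A\overline f'(t)\ind_{\{t>\sigma\}}\ge0$. So $H(t,o)\le-A\overline f'(t)\ind_{\{t>\sigma\}}$ for every outcome with payments in $\mathcal C$.

Write $Q_\sigma$ and $\mu_\sigma$ for $Q$ and $\mu$ with $\sigma$ in place of $\tau$. By Lemma~\ref{lem:upper}, the definition of $\sigma$, and integration by parts, revenue is at most
\begin{align*}
A\int_\sigma^\infty(-\overline f')\gamma_N
&=A\int_0^\infty Q_\sigma\,(-\overline f')\gamma_N-\frac{ND}\sigma\\
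&=\Big[A\int Q_\sigma\,dG_N-\frac{ND}\sigma\Big]-A\eta\delta\int\mu_\sigma\zeta\,dG_N .
\end{align*}
As a function of $\sigma$, the bracket has derivative $N(D-AG_{N+1}(\sigma))/\sigma^2$. It is thus largest at $\sigma=\tau$, where it equals $R^*$. Since $\zeta$ has mean zero and equals $-\zeta_0$ on $[\sigma,\infty)$,
\[
\int\mu_\sigma\zeta\,dG_N=\zeta_0\int_\sigma^\infty\Big(\frac N\sigma-\frac{N-1}t\Big)dG_N>0 .
\]
The bound is therefore strictly below $R^*$, and it does not depend on the mechanism. \eop

\section{Proof of Proposition \ref{prop:fp}}\label{app:fp}

\textbf{Lower bound for $\Phi^*$.} Let $w(b,v)=u(v-\phi^*(v,b))$. Fix an information structure and an equilibrium. Let $B$ be the winning bid, with $B=-1$ and $w(-1,v)=0$ if there is no sale.

Take $b\in(0,1)$ that is not an atom of any buyer's bid distribution. Buyer $n$ can replace abstention and every bid below $b$ by $b$. This changes his payoff only on $\{B<b\}$, where he now wins with the bid $b$. Summing the equilibrium conditions over $n$ gives
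\[
\E[Nw(b,V)-w(B,V);\,B<b]\le0 .
\]
Integrate over $b\in(0,1)$, multiply by $L$, and add the result to revenue. Revenue is then at least $\E[\Lambda(B,V)]$, where
\[
\Lambda(B,v)=\begin{cases}
LN\int_0^1w(b,v)\,db,&B=-1,\\[2pt]
\phi^*(v,B)+LN\int_B^1w(b,v)\,db-L(1-B)w(B,v),&0\le B\le1,\\[2pt]
\phi^*(v,B),&B>1.
\end{cases}
\]
For $v\le0$ we have $w(b,v)=u(v)$ for all bids, so $\Lambda\ge LNu(v)$.

For $v>0$ and $B\in[0,1]$, regard $z=L(1-B)$, $w$ and $d$ as functions of $r$ through \eqref{eq:index}. Then $(rz)'=-1/u'(d)$, $w'=-(N-1)w/r$ and $d'=w'/u'(d)$. The derivative of $\Lambda$ with respect to $r$ is
\[
-d'+(N-1)wz'-zw'=\frac{(N-1)w}r\Big(\frac1{u'(d)}+(rz)'\Big)=0 .
\]
So $\Lambda(B,v)=\phi^*(v,1)$ on $[0,1]$. The first equation in \eqref{eq:d} says $\phi^*(v,0)=Lw(0,v)$, which gives $\Lambda(-1,v)=\Lambda(0,v)$. For $B>1$ we have $\Lambda\ge\phi^*(v,1)$. Hence revenue is at least $\E[\phi^*(V,1)]-NLD=R^{fp}$.

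\medskip\noindent\textbf{An equilibrium for an arbitrary family.} Let $\Phi$ be an ordered family and $W(v)=u(v-\phi(v,0))\le u(v)$. Keep $L$ and $\beta$ as in \eqref{eq:L}. Put $p(v)=(\beta(v)/W(v))^{1/N}$ if $v>0$ and $W(v)>\beta(v)$, and $p(v)=1$ otherwise.

Let $U_1,\dots,U_N$ be uniform on $[0,1]$, independent of each other and of $V$. If $U_n\le p(V)$, buyer $n$ receives a fixed null signal and abstains. Otherwise he learns $(V,U_n)$ and makes the smallest bid $b$ with
\[
u(V-\phi(V,b))=W\,(p/U_n)^{N-1}.
\]
This bid exists because the left side falls continuously from $W$ to a nonpositive value. It is strictly increasing in $U_n$.

Consider a state $v$ with $p<1$ and a bid whose utility on winning is $\omega\in(0,W]$. It can beat or tie a rival $m$ only if $W(p/U_m)^{N-1}\ge\omega$. It therefore wins with probability at most $p^{N-1}W/\omega$. So no bid earns more than $p^{N-1}W$ in this state. The prescribed bids earn exactly that, and informed buyers are best responding.

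Suppose a buyer bids on the null signal. In a state with $p<1$ he has this signal with probability $p$, so he gains at most $p^NW=\beta(v)$. In a state with $v>0$ and $p=1$ he wins and gains at most $W\le\beta(v)$. In a state with $v\le0$ he wins and gains at most $u(v)$. By \eqref{eq:L} his expected gain is at most zero. The strategies thus form an equilibrium.

\medskip\noindent\textbf{Its revenue.} Revenue is zero when $v\le0$. When $v>0$ it is
\[
\Pi_v(p)=\int_p^1\Big[v-\chi\Big(\frac{\beta}{p\,s^{N-1}}\Big)\Big]Ns^{N-1}ds,\qquad(\beta/u(v))^{1/N}\le p\le1,
\]
with $\chi=u^{-1}$ as in Appendix~\ref{app:ode}. The family enters only through $p$. Writing $W=\beta/p^N$ and substituting $s=pr$ after differentiating,
\[
\Pi_v'(p)=\frac{N\beta}p\Big[\int_1^{1/p}\chi'(Wr^{1-N})\,dr-\frac{v-\chi(W)}W\Big].
\]
As $p$ rises, $W$ falls. The integral then decreases because $\chi$ is convex and increasing, and the last ratio strictly increases. By \eqref{eq:d}, both equal $L$ at $p=1/\overline r$. This is therefore the unique maximizer of $\Pi_v$.

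To compute the maximum, integrate by parts, using $r^Nd'=-(N-1)u(d(1,v))/u'(d)$ and \eqref{eq:d}:
\[
\Pi_v(1/\overline r)=\overline r^{\,-N}\int_1^{\overline r}(v-d(r,v))\,Nr^{N-1}dr=\phi^*(v,1)-L\beta-(N-1)L\beta .
\]
By \eqref{eq:L}, expected revenue in this equilibrium is at most $R^{fp}$. Equality requires $p(V)=1/\overline r(V)$, that is, $\phi(V,0)=\phi^*(V,0)$, almost surely on $\{V>0\}$. Together with the lower bound this proves the proposition. \eop

\end{document}
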